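\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\renewcommand{\leq}{\leqslant}
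\renewcommand{\geq}{\geqslant}

\title{Well-conditioned samples of determinantal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Determinantal measures, Goreinov--Tyrtyshnikov--Zamarashkin conjecture, subset selection, spanning tree preconditioners, quaternions}
\subjclass[2020]{15A60, 05C50, 60G55, 65F35}

\begin{document}

\begin{abstract}
Goreinov, Tyrtyshnikov and Zamarashkin conjectured that a real $n\times k$ matrix with orthonormal columns has a $k\times k$ sub-matrix whose inverse has norm at most $\sqrt n$. We prove this for all weighted graphs: a connected graph with $n$ edges has a spanning tree which carries at least the fraction $1/n$ of the Dirichlet energy of every function. This is the exact worst case for spanning tree preconditioners. We then show that, for general matrices over the complex numbers or the quaternions, the conjectured bound fails by a power of $n$. The conjecture for general real matrices remains open.
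\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

A vector of a $k$-dimensional subspace of $\bR^n$ or $\bC^n$ can be recovered from $k$ of its coordinates. The stability of this recovery, for the best choice of coordinates, governs the accuracy of skeleton approximations and of rank-revealing factorisations. It is classical that the squared norm of the recovery map can be made at most $k(n-k)+1$ \cite{HP,GTZ}. In 1997, Goreinov, Tyrtyshnikov and Zamarashkin \cite{GTZ} conjectured that, for real subspaces, it can be made at most $n$.

This paper settles two questions around this conjecture. First, we prove it, with its sharp constant, for the space of gradients of an arbitrary weighted graph. Second, we show that for complex subspaces no bound of the form $Cn$ holds: the worst case is at least of order $n^{1.26}$. We do not decide the conjecture for general real subspaces.

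Let us review what was known. For general subspaces we know of no upper bound of smaller order than $k(n-k)$. The real case $(n,k)=(4,2)$ is due to Nesterenko \cite{Ne1}, and the case $k=2$ to Sengupta and Pautov \cite{SP}. Nesterenko also studied complex planes, for which the bound $n$ is exceeded by a constant factor \cite{Ne2}, and showed that suitably weighted series-parallel graphs attain the value $n$ \cite{Ne3}. Graphs thus provide the conjectured extremal cases.

For graphs, the question has a history of its own, because the quantity to be minimised is the condition number of a spanning tree used as a preconditioner for the Laplacian. Boman and Hendrickson \cite{BH} bounded it by the total stretch of the tree, see also \cite{SW}. With the trees of Abraham and Neiman \cite{AN}, this gives $O(n\log v\log\log v)$ for a graph with $n$ edges and $v$ vertices, which is the best earlier bound known to us. Total stretch cannot give a linear bound, since on a square grid it is at least of order $n\log v$ for every tree \cite{AKPW}.

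The problem can be phrased within the geometric treatment of determinantal measures by Kassel and L\'evy \cite{KL}, which builds on Lyons \cite{Lyons}. They regard a sample of the determinantal measure of a subspace $H$ as a random complement of $H^\perp$, they study the corresponding oblique projection, and they develop the theory over the three fields $\bR$, $\bC$ and $\bH$. In this language the conjecture asks for one sample whose oblique projection is small. The answer depends on $H$ only through its determinantal measure, and it is the same for $H$ and $H^\perp$. We treat graphs by working in $H^\perp$, where a second variation argument on a torus becomes available. We obtain the lower bounds by enlarging the field until a uniform measure becomes determinantal, and then substituting this measure into itself.

Section \ref{sec:overview} states the problem and the results. Section \ref{sec:det} relates the problem to determinantal measures. Section \ref{sec:graphs} deals with graphs (Theorems \ref{thm:tree} and \ref{thm:forest}), and Section \ref{sec:lower} with the complex and quaternionic lower bounds (Theorem \ref{thm:lower}). Section \ref{sec:real} shows that the amplification behind these lower bounds cannot occur over the reals (Theorem \ref{thm:real}). Some questions are collected at the end.

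\section{Overview}\label{sec:overview}

In this section we fix the notation, list the results, and compute two examples.

\subsection{The closest coordinate subspace}

Let $\bK$ be $\bR$, $\bC$ or $\bH$, let $S$ be a set with $n$ elements, and give $E=\bK^S$ its standard inner product. Scalars act on the right and matrices on the left. For $I\subseteq S$, we write $E_I$ for the corresponding coordinate subspace and $u_I$ for the restriction to $I$ of a vector $u$. The orthogonal projection on a subspace $H$ is $\Pi^H$. Superscripts select rows of a matrix and subscripts select columns.

Let $H\subseteq E$ have dimension $k\geq 1$. For $|I|=k$, we set
\begin{equation}\label{eq:kappa}
\kappa(H,I)=\sup_{u\in H\setminus\{0\}}\frac{|u|^2}{|u_I|^2}\in[1,\infty],
\qquad \kappa(H)=\min_{|I|=k}\kappa(H,I).
\end{equation}
If the columns of $A$ form an orthonormal basis of $H$, then $\kappa(H,I)=\|(A^I)^{-1}\|^2$. Geometrically, $1/\kappa(H,I)$ is the squared cosine of the largest principal angle between $H$ and $E_I$. We denote by $\kappa_\bK(n,k)$ the supremum of $\kappa(H)$ over all $H$ of dimension $k$. The conjecture of \cite{GTZ} is that $\kappa_\bR(n,k)\leq n$.

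\subsection{Results}

\begin{description}
\item[Trees] A connected graph with $n$ edges and conductances $c_e>0$ has a spanning tree $T$ such that, for every function $f$ on the vertices,
\[\sum_{e\in T}c_e\,df(e)^2\ \leq\ \sum_{e}c_e\,df(e)^2\ \leq\ n\sum_{e\in T}c_e\,df(e)^2.\]
\item[Forests] For $1\leq r<n$, the graph has a spanning forest with at most $r$ components on which the transfer current matrix is at least $r/n$.
\item[Reweighted trees] If the conductances of the tree may be changed, the factor $n$ can be replaced by $36(v-1)$, where $v$ is the number of vertices.
\item[Complex and quaternionic subspaces] For $1\leq k\leq n/2$,
\[\kappa_\bC(n,k)\geq \tfrac1{15}\,n\,k^{\log_3(4/3)},\qquad
\kappa_\bH(n,k)\geq \tfrac1{15}\,n\,k^{\log_5(9/5)}.\]
The exponents are $0.261\ldots$ and $0.365\ldots$.
\end{description}
The first two statements are sharp, and the third is sharp up to the constant.

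\subsection{Two examples}\label{sec:examples}

Consider the cycle with $n$ edges and unit conductances. Every spanning tree is a path. A function which increases by $1$ along each edge of this path has energy $n-1$ on the path and $n(n-1)$ on the cycle. The factor $n$ for trees is therefore optimal.

Consider now the complex plane $H=\{(x,y,x+y,x+e^{i\pi/3}y)\}\subseteq\bC^4$. The six $2\times2$ minors of this parametrisation have modulus $1$. For any two coordinates, the matrix $B$ which expresses the other two in terms of them thus satisfies $\mathrm{Tr}(B^*B)=4$ and $\det(B^*B)=1$. Hence $\kappa(H)=1+\|B\|^2=3+\sqrt3>4$. This known example is the seed of Section \ref{sec:lower}.

\section{Determinantal measures and oblique projections}\label{sec:det}

This section collects the facts about determinantal measures that we need. None of them is new.

\subsection{The measure of a subspace}

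For a square quaternionic matrix $M$, we write $|\det M|$ for the square root of the determinant of the complex matrix obtained by restriction of scalars. As over $\bR$ and $\bC$, this quantity is multiplicative, unchanged by permutations of rows or columns, and equal to $|q|$ on a $1\times1$ matrix $(q)$. On a block triangular matrix it is the product of its values on the diagonal blocks, see \cite{Aslaksen}. Determinants of quaternion Hermitian matrices are taken in the sense of Moore.

Let the columns of $A$ form a basis of $H$. The \emph{determinantal measure} of $H$ is the probability measure on $k$-subsets of $S$ given by
\[\mu_H(I)=\frac{|\det A^I|^2}{\sum_{|J|=k}|\det A^J|^2}.\]
It does not depend on the basis. A sample $\X$ of $\mu_H$ satisfies $\bP(J\subseteq\X)=\det(\Pi^H)^J_J$ for all $J$; see \cite{Lyons} for $\bR$ and $\bC$, and \cite[Section 6.4]{KL} for $\bH$.

We call $I$ a \emph{base} of $H$ if $\mu_H(I)>0$, that is, if $u\mapsto u_I$ is a bijection from $H$ to $\bK^I$. In this case there is a unique matrix $B=B(I)$ such that
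\[H=\{u: u_{I^c}=Bu_I\},\qquad H^\perp=\{z: z_I=-B^*z_{I^c}\}.\]
The map $x\mapsto(x_I,Bx_I)$ is the projection on $H$ parallel to $E_{I^c}$. Over $\bR$ and $\bC$, the mean projection theorem \cite[Section 4.5]{KL} says in particular that its average under $\mu_H$ is $\Pi^H$. Its squared norm is
\begin{equation}\label{eq:dual}
\kappa(H,I)=1+\|B\|^2=\kappa(H^\perp,I^c).
\end{equation}
In particular, $\kappa(H)=\kappa(H^\perp)$ when $0<k<n$.

\subsection{Reading the condition number on the measure}

Expanding $t^{|\X\cap I|}$ as $\sum_{J\subseteq \X\cap I}(t-1)^{|J|}$ gives
\[\bE\big[t^{|\X\cap I|}\big]=\det\big(1+(t-1)(\Pi^H)^I_I\big),\]
a case of the formula for the split dimension in \cite[Sections 4.2 and 6.4]{KL}. Thus $|\X\cap I|$ is distributed as a sum of $k$ independent Bernoulli variables, and the least of their parameters is $1/\kappa(H,I)$. The moduli of the entries of the oblique projection are also determined by $\mu_H$.

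\begin{lemma}[Exchange ratios]\label{lem:exchange}
If $I$ is a base, $i\in I$ and $j\notin I$, then
\[|B(I)_{ji}|^2=\frac{\mu_H\big((I\setminus\{i\})\cup\{j\}\big)}{\mu_H(I)}.\]
\end{lemma}

\begin{proof}
Choose the basis of $H$ for which $A^I$ is the identity, so that $A^{I^c}=B$. Replacing row $i$ of the identity by row $j$ of $B$ gives a matrix which is triangular up to permutations, with diagonal $(1,\ldots,1,B_{ji})$.
\end{proof}

Summing over $i$, $j$ and $I$, and bounding the operator norm by the Hilbert--Schmidt norm, we get $\bE[\kappa(H,\X)]\leq 1+k(n-k)$. This is the classical bound, in the form given in \cite{AB}.

\subsection{Passing to the orthocomplement}

We will need \eqref{eq:dual} with weights.

\begin{lemma}[Orthocomplement]\label{lem:ortho}
Let $H\subseteq\bR^S$ have dimension $k$. Let $D$ be an invertible real diagonal matrix with exactly $k$ positive entries. If $\langle z,D^{-1}z\rangle\leq0$ for all $z\in H^\perp$, then $\langle u,Du\rangle\geq0$ for all $u\in H$.
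\end{lemma}

\begin{proof}
The orthocomplement of $|D|^{1/2}H$ is $|D|^{-1/2}H^\perp$, so we may assume that the entries of $D$ are $1$ on a $k$-subset $I$ and $-1$ elsewhere. The hypothesis then reads $|z_I|\leq|z_{I^c}|$ on $H^\perp$. As $\dim H^\perp=|I^c|$, we have $H^\perp=\{z:z_I=Cz_{I^c}\}$ with $\|C\|\leq1$. Hence $H=\{u:u_{I^c}=-C^*u_I\}$, and $|u_{I^c}|\leq|u_I|$ on $H$.
\end{proof}

\section{The sharp bound for graphs}\label{sec:graphs}

In this section we prove the conjecture for weighted graphs. The tree will be read off a minimum of a periodic function of the flows with a prescribed divergence. The choice of the divergence makes it connected, and the second derivative gives the inequality.

\subsection{Gradients and cycles}

Let $(V,S)$ be a finite connected graph with $n=|S|\geq2$ edges and $v=|V|\geq 2$ vertices. Multiple edges are allowed. Orient each edge $e$ arbitrarily, from $e^-$ to $e^+$. For $f\in\bR^V$, $x\in\bR^S$ and $a\in V$, set
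\[df(e)=f(e^+)-f(e^-),\qquad d^*x(a)=\sum_{e^+=a}x_e-\sum_{e^-=a}x_e.\]
The cycle space $Z=\ker d^*$ is the orthocomplement of $\im d$. It is spanned by the signed indicators of cycles, which are integer vectors.

Given conductances $c_e>0$, the subspace of interest is
\[H_c=\big\{(\sqrt{c_e}\,df(e))_{e\in S}: f\in\bR^V\big\},\quad\text{with}\quad
H_c^\perp=\big\{(z_e/\sqrt{c_e})_{e\in S}:z\in Z\big\}.\]
Its determinantal measure is the weighted spanning tree measure, and $\Pi^{H_c}$ is the transfer current matrix \cite{BP}.

\subsection{A divergence which prevents disconnection}

Fix weights $w_e\in(0,1)$ whose sum is a positive integer $r$. Let each edge give half of its weight to each of its ends:
\[\theta(a)=\frac12\sum_{e^+=a}w_e+\frac12\sum_{e^-=a}w_e.\]
Choose a vertex $o$, and let
\[\mathcal X=\{x\in\bR^S: d^*x=\theta-r\ind_{\{o\}}\}.\]
The right-hand side has sum zero and the graph is connected, so $\mathcal X$ is a non-empty affine space directed by $Z$.

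\begin{lemma}[Few components]\label{lem:components}
Let $x\in\mathcal X$. Let $J\subseteq S$ be such that $\dist(x_e,\bZ)<w_e/2$ for all $e\in J$. Then the graph $(V,S\setminus J)$ has at most $r$ connected components.
\end{lemma}

\begin{proof}
We may assume that there are at least two components. For $e\in J$, let $\nu_e$ be the integer nearest to $x_e$. Let $U$ be the vertex set of a component. The set $\partial U$ of edges with exactly one end in $U$ is non-empty and contained in $J$. Summing the equation of $\mathcal X$ over $U$ gives
\[\theta(U)=r\ind_U(o)+\sum_{e\in\partial U}d\ind_U(e)\,x_e.\]
Define the integer
\[\nu(U)=r\ind_U(o)+\sum_{e\in\partial U}d\ind_U(e)\,\nu_e.\]
Each edge of $\partial U$ contributes $w_e/2$ to $\theta(U)$, so that
\[\nu(U)>\theta(U)-\frac12\sum_{e\in\partial U}w_e\geq0.\]
Thus $\nu(U)\geq1$. An edge joining two components appears with opposite signs in their two sums. Hence the numbers $\nu(U)$ add up to $r$, and there are at most $r$ of them.
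\end{proof}

\subsection{A periodic energy}

For $\alpha\in(0,1)$, let $\varphi_\alpha$ be the even $1$-periodic function defined by
\[\varphi_\alpha(t)=\begin{cases}(1-\alpha)t^2&\text{if }|t|\leq \alpha/2,\\
\alpha t(1-t)-\alpha^2/4&\text{if }\alpha/2\leq t\leq1-\alpha/2.\end{cases}\]
At $t=\alpha/2$, both expressions have value $(1-\alpha)\alpha^2/4$ and derivative $\alpha(1-\alpha)$. So $\varphi_\alpha$ is of class $C^1$. Its second derivative is $2(1-\alpha)$ where $\dist(t,\bZ)<\alpha/2$, and $-2\alpha$ where $\dist(t,\bZ)>\alpha/2$. Therefore, for every $t$, including the junction points, and all sufficiently small $s$,
\begin{equation}\label{eq:taylor}
\varphi_\alpha(t+s)+\varphi_\alpha(t-s)-2\varphi_\alpha(t)\leq 2\big(\ind_{\{\dist(t,\bZ)\leq \alpha/2\}}-\alpha\big)s^2.
\end{equation}

\begin{proposition}\label{prop:main}
Let $w_e\in(0,1)$ have sum $r\in\bZ$, and let $\ell_e>0$ be arbitrary. There is a spanning forest $F$ with at most $r$ components such that
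\begin{equation}\label{eq:main}
\sum_{e\in S}\ell_e\big(\ind_{\{e\notin F\}}-w_e\big)z_e^2\geq0\qquad\text{for all }z\in Z.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$ and put $\alpha_e=(1-\eta)w_e$. The function
\[\Phi(x)=\sum_{e\in S}\ell_e\,\varphi_{\alpha_e}(x_e)\]
is continuous on $\mathcal X$ and invariant under the lattice $Z\cap\bZ^S$. This lattice spans $Z$, so the quotient of $\mathcal X$ is a compact torus, and $\Phi$ attains its minimum at some $x\in\mathcal X$. Set
\[F=\{e\in S:\dist(x_e,\bZ)>\alpha_e/2\}.\]

Since $\alpha_e<w_e$, Lemma \ref{lem:components} applies to $J=S\setminus F$. Thus $(V,F)$ has at most $r$ components.

For $z\in Z$ and $s\in\bR$, we have $\Phi(x+sz)+\Phi(x-sz)-2\Phi(x)\geq0$. Taking $s$ small and using \eqref{eq:taylor}, we find
\begin{equation}\label{eq:eta}
\sum_{e\in S}\ell_e\big(\ind_{\{e\notin F\}}-\alpha_e\big)z_e^2\geq0.
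\end{equation}
The signed indicator of a cycle contained in $F$ would make this sum negative. So $F$ is a forest.

There are finitely many forests, hence one of them is obtained along a sequence of values of $\eta$ tending to $0$. For this forest, \eqref{eq:main} is the limit of \eqref{eq:eta}.
\end{proof}

The function $\Phi$ has a simple origin. If $r=1$ and a flow $x\in\mathcal X$ is carried by a tree, then $|x_e|(1-|x_e|)$ is the product of the masses on the two sides of $e$. So $\Phi$ is a smoothed form of the communication cost of a tree, in the sense of Hu \cite{Hu}. Sums of periodic functions of linear forms, used to prescribe second derivatives, are familiar from \v{S}ver\'ak's work on quasiconvexity \cite{Sverak}.

\subsection{Trees}

We obtain the conjecture in a slightly stronger form, in which the uniform weights $1/n$ are replaced by any positive probability vector.

\begin{theorem}[Trees]\label{thm:tree}
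Let $c_e>0$, and let $w_e>0$ have sum $1$. There is a spanning tree $T$ such that
\begin{equation}\label{eq:tree}
\sum_{e\in S}w_ec_e\,df(e)^2\leq\sum_{e\in T}c_e\,df(e)^2\qquad\text{for all }f\in\bR^V.
\end{equation}
In particular $\kappa(H_c)\leq n$, and $\kappa(H_c^\perp)\leq n$ if the graph has a cycle.
\end{theorem}

\begin{proof}
As $n\geq2$, each $w_e$ lies in $(0,1)$. Apply Proposition \ref{prop:main} with $r=1$ and
\[\ell_e=\frac1{c_ew_e(1-w_e)}.\]
It gives a spanning tree $T$. Let $D$ be the diagonal matrix with entries $D_e=c_e(\ind_{\{e\in T\}}-w_e)$. It has $|T|=\dim(\im d)$ positive entries. Moreover $D_e^{-1}=\ell_ew_e$ for $e\in T$, and $D_e^{-1}=-\ell_e(1-w_e)$ for $e\notin T$. So \eqref{eq:main} says that $\langle z,D^{-1}z\rangle\leq0$ on $Z=(\im d)^\perp$. By Lemma \ref{lem:ortho}, $\langle df,D\,df\rangle\geq0$ for all $f$, which is \eqref{eq:tree}. The last assertion follows by taking $w_e=1/n$ and using \eqref{eq:dual}.
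\end{proof}

Together with the cycle of Section \ref{sec:examples}, this shows that the worst case, over weighted graphs with $n$ edges, of the condition number of the best spanning tree is exactly $n$.

\begin{corollary}[Reweighted trees]
There are a spanning tree $T$ and conductances $c'_e>0$ on $T$ such that, for all $f$,
\[\sum_{e\in T}c'_e\,df(e)^2\leq\sum_{e\in S}c_e\,df(e)^2\leq36(v-1)\sum_{e\in T}c'_e\,df(e)^2.\]
\end{corollary}

\begin{proof}
Batson, Spielman and Srivastava \cite{BSS} proved that, for every $\delta>1$, there is a reweighted subgraph with at most $\lceil\delta(v-1)\rceil$ edges whose energy lies between $1$ and $\big(\frac{\sqrt\delta+1}{\sqrt\delta-1}\big)^2$ times that of the graph. Take $\delta=4$, for which this ratio is $9$. Apply Theorem \ref{thm:tree} to the subgraph with uniform weights, unless it is already a tree, and divide the conductances by $9$.
\end{proof}

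The order $v$ is optimal. On the unit cycle, the left inequality applied to indicator functions forces $c'_e\leq2$. The function of Section \ref{sec:examples} then shows that the factor on the right cannot be less than $v/2$.

\subsection{Forests}

For a general subspace of dimension $k$, restricted invertibility \cite{SS} provides $k-r$ coordinates on which $\Pi^H$ is bounded below by a constant times $r^2/(kn)$. For graphs, the dependence on $r$ is linear.

\begin{theorem}[Forests]\label{thm:forest}
For every integer $1\leq r<n$, there is a spanning forest $F$ with at least $v-r$ edges such that all eigenvalues of $(\Pi^{H_c})^F_F$ are at least $r/n$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:main} with $w_e=r/n$ and $\ell_e=1/c_e$. Then \eqref{eq:main} says that $|y_F|^2\leq(1-r/n)|y|^2$ for all $y\in H_c^\perp$, that is, $\|\Pi^{E_F}\Pi^{H_c^\perp}\|^2\leq1-r/n$. Hence $(\Pi^{H_c^\perp})^F_F\leq1-r/n$, and $\Pi^{H_c}=1-\Pi^{H_c^\perp}$.
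\end{proof}

\begin{example}
Glue $r$ unit cycles of length $L$ at a vertex, so that $n=rL$. A spanning forest with at most $r$ components omits at most $2r-1$ edges, and at least one in each cycle. Some cycle thus loses exactly one edge, and contributes the eigenvalue $1/L=r/n$. So Theorem \ref{thm:forest} is sharp for every $r$.
\end{example}

\section{Uniform determinantal measures and lower bounds}\label{sec:lower}

We now turn to $\bC$ and $\bH$. By Lemma \ref{lem:exchange}, when a determinantal measure is uniform, every one of the matrices $B(I)$ has all its entries of modulus $1$. We exhibit two such measures, and show that the resulting loss is multiplicative under substitution.

\subsection{Flat subspaces}

\begin{definition}
Let $m\geq2$ and $N=2m-1$. A subspace $G\subseteq\bK^{\{0,1,\ldots,N\}}$ of dimension $m$ is \emph{flat of order $m$} if $\mu_G$ is the uniform measure on all $m$-subsets.
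\end{definition}

Matrices whose non-zero minors have modulus $1$ are studied in matroid theory, in \cite{COSW} over $\bC$ and in \cite{PvZ} over $\bH$. The next proposition belongs to that theory, and we include the verification.

\begin{proposition}\label{prop:flat}
There is a flat subspace of order $2$ over $\bC$, and one of order $3$ over $\bH$.
\end{proposition}

\begin{proof}
The graph $\{(x,Mx)\}$ of an $m\times m$ matrix $M$ is flat as soon as $|\det|$ equals $1$ on all square sub-matrices of $M$. The complex case is the example of Section \ref{sec:examples}. Over $\bH$, take
\[M=\begin{pmatrix}1&1&1\\1&a&b\\1&c&d\end{pmatrix},\qquad
\begin{aligned}a&=\tfrac12(1+\ii+\jj+\kk),& b&=\tfrac12(1+\ii+\jj-\kk),\\
c&=\tfrac12(1+\ii-\jj+\kk),& d&=\tfrac12(1+\ii-\jj-\kk).\end{aligned}\]
Each $q\in\{a,b,c,d\}$ satisfies $|q|=1$ and $q-1=-\bar q$. Moreover
\[a-b=c-d=\kk,\qquad a-c=b-d=\jj,\qquad \bar ab=d,\qquad a\bar b=c.\]
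By elimination, a $2\times2$ matrix with rows $(p,q)$ and $(r,s)$, where $p\neq0$, has $|\det|=|p|\,|s-rp^{-1}q|$. The $2\times2$ sub-matrices which meet the first row or the first column therefore give $|q-1|$, $|\jj|$ or $|\kk|$, all equal to $1$. The remaining one gives $|d-c\bar ab|=|(1-c)d|=1$. Finally, subtracting the first row from the other two,
\[|\det M|=\left|\det\begin{pmatrix}-\bar a&-\bar b\\-\bar c&-\bar d\end{pmatrix}\right|=|\bar d-\bar ca\bar b|=|\bar d-1|=1.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:flat}
Let $G$ be flat of order $m$, and let $T\subseteq\{1,\ldots,N\}$.

1. If $|T|=m$, there is $y\in G$ with $y_0=1$ and $|y_t|=1/m$ for all $t\in T$.

2. If $|T|=m-1$, there is $y\in G$ with $y_0=1$, $y_T=0$, and $|y_t|=1$ for the $m$ indices $t\in\{1,\ldots,N\}\setminus T$.
\end{lemma}

\begin{proof}
1. The set $T$ is a base. On $G$ we have $y_0=\sum_{t\in T}B_{0t}y_t$, with $|B_{0t}|=1$ by Lemma \ref{lem:exchange}. Prescribe $y_t=\overline{B_{0t}}/m$ on $T$.

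2. The set $T\cup\{0\}$ is a base. Prescribe $y_0=1$ and $y_T=0$. The other coordinates of $y$ form a column of $B(T\cup\{0\})$.
\end{proof}

\subsection{Substitution}

\begin{definition}\label{def:type}
A \emph{pointed subspace} is a subspace $H\subseteq\bK^S$ with a non-zero linear form $\eps:H\to\bK$. Let $k=\dim H$ and $\alpha,\beta>0$. We say that $(H,\eps)$ has \emph{type $(\alpha,\beta)$} if the following two conditions hold.
\begin{enumerate}
\item[(A)] If $|I|\leq k$, there is $u\in H\setminus\{0\}$ with $|u_I|^2\leq\alpha|\eps(u)|^2$.
\item[(B)] If $|I|\leq k-1$, there is $u\in H\setminus\{0\}$ with $u_I=0$ and $|u|^2\geq\beta|\eps(u)|^2$.
\end{enumerate}
\end{definition}

Call a set $I$ \emph{degenerate} if some $u\in H\setminus\{0\}$ satisfies $u_I=0$ and $\eps(u)=0$. Such a vector fulfils the conclusions of both (A) and (B). If $I$ is not degenerate, then $|I|\geq k-1$, and any vector given by (A) or (B) has $\eps(u)\neq0$. We may then normalise it so that $\eps(u)=1$.

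Let $G$ be flat of order $m$. From $(H,\eps)$ we form
\[H'=\big\{(u^1,\ldots,u^N)\in H^N:\ (y_0,\eps(u^1),\ldots,\eps(u^N))\in G\text{ for some }y_0\in\bK\big\}.\]
Any $m$ coordinates determine a vector of $G$, so $y_0$ is unique. It defines a non-zero linear form $\eps'$ on $H'$. The space $H'$ has $N|S|$ coordinates, and its dimension is $k'=N(k-1)+m$. The underlying combinatorics is that of the recursive majority function.

\begin{proposition}[Substitution]\label{prop:subst}
If $(H,\eps)$ has type $(\alpha,\beta)$, then $(H',\eps')$ has type $(\alpha/m,\,m\beta)$.
\end{proposition}

\begin{proof}
Let $I$ be a set of at most $k'$ coordinates, with traces $I_1,\ldots,I_N$ on the $N$ copies of $S$. If some $I_t$ is degenerate, then so is $I$, as one sees by extending a vector by zero, and there is nothing to prove. Assume that no $I_t$ is degenerate. The integers $|I_t|-(k-1)$ are then non-negative, and their sum is $m-(k'-|I|)$. Set
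\[T=\{t:|I_t|\geq k\}.\]
We have $|T|\leq m$, and equality forces $|I|=k'$ and $|I_t|=k$ for all $t\in T$. For $t\notin T$, condition (B) gives $u^t\in H$ which vanishes on $I_t$, with $\eps(u^t)=1$ and $|u^t|^2\geq\beta$.

Suppose that $|T|\leq m-1$. Choose $T'\supseteq T$ with $m-1$ elements, and let $y$ be given by the second part of Lemma \ref{lem:flat} for $T'$. Let $u$ have the component $0$ for $t\in T'$, and $u^ty_t$ for $t\notin T'$. Then $u\in H'$, $\eps'(u)=1$, $u_I=0$ and $|u|^2\geq m\beta$. This vector fulfils the conclusions of both (A) and (B).

Suppose that $|T|=m$. Then $|I|=k'$, so only (A) has to be checked. For $t\in T$, condition (A) gives $u^t\in H$ with $\eps(u^t)=1$ and $|u^t_{I_t}|^2\leq\alpha$. Let $y$ be given by the first part of Lemma \ref{lem:flat}, and set $u=(u^ty_t)_{1\leq t\leq N}$. Then $u\in H'$, $\eps'(u)=1$, and
\[|u_I|^2\leq\sum_{t\in T}\alpha|y_t|^2=\frac\alpha m.\qedhere\]
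\end{proof}

\begin{proposition}[Gluing]\label{prop:glue}
Let $(H,\eps)$ have dimension $k$ and type $(\alpha,\beta)$. The space
\[H''=\{(u,u')\in H\times H:\eps(u)=\eps(u')\}\]
has dimension $2k-1$, and $\kappa(H'')\geq\beta/\alpha$.
\end{proposition}

\begin{proof}
Let $I$ be a base of $H''$, with traces $I_1$ and $I_2$. Neither trace is degenerate, for otherwise a non-zero vector of $H''$ would vanish on $I$. So both have at least $k-1$ elements, and by symmetry we may assume that $|I_1|=k$ and $|I_2|=k-1$. Take $u$ from (A) for $I_1$ and $u'$ from (B) for $I_2$, with $\eps(u)=\eps(u')=1$. The vector $(u,u')\in H''$ has squared norm at least $\beta$, and its restriction to $I$ has squared norm at most $\alpha$.
\end{proof}

\subsection{The lower bounds}

\begin{theorem}[Complex and quaternionic subspaces]\label{thm:lower}
Let $(\bK,m,N)$ be $(\bC,2,3)$ or $(\bH,3,5)$, and set $\gamma=\log_N(m^2/N)$. For all integers $p\geq1$ and $h\geq0$,
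\begin{equation}\label{eq:lower}
\kappa_\bK(2pN^h,N^h)\geq p\,m^{2h}.
\end{equation}
For all $0<k<n$,
\[\kappa_\bK(n,k)\geq\tfrac1{15}\,n\min(k,n-k)^\gamma.\]
In particular, there is no constant $C$ such that $\kappa_\bC(n,k)\leq Cn$ for all $n$ and $k$.
\end{theorem}

\begin{proof}
The line $\{(x,\ldots,x)\}\subseteq\bK^p$, pointed by $x$, has type $(1,p)$. Apply Proposition \ref{prop:subst} $h$ times, with the flat subspace of Proposition \ref{prop:flat}. By induction, the result has $pN^h$ coordinates, dimension $(N^h+1)/2$, and type $(m^{-h},pm^h)$. Proposition \ref{prop:glue} now gives \eqref{eq:lower}.

For the second assertion, \eqref{eq:dual} allows us to assume that $k\leq n/2$. Choose $K=N^h$ with $K\leq k<NK$, and let $p=\lfloor(n-k+K)/(2K)\rfloor$. As $n-k+K\geq2K$, we have $p\geq1$, and therefore
\[p\geq\frac{n-k+K}{4K}\geq\frac n{8K}.\]
Take the direct sum of the subspace just constructed, of the whole space $\bK^{k-K}$, and of the null subspace of $\bK^{\,n-k+K-2pK}$. This gives a subspace of dimension $k$ in $\bK^n$. Each of its bases contains the coordinates of the second summand and avoids those of the third, so $\kappa$ is unchanged. Since $m^{2h}=K^{1+\gamma}$ and $N^\gamma\leq9/5$,
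\[\kappa_\bK(n,k)\geq pK^{1+\gamma}\geq\frac n8\Big(\frac kN\Big)^\gamma\geq\frac{nk^\gamma}{15}.\qedhere\]
\end{proof}

Concretely, for $n=2\cdot3^h$ there is a complex $n\times\frac n2$ matrix with orthonormal columns in which every invertible maximal square sub-matrix has an inverse of norm at least $2^h=(n/2)^{0.6309\ldots}$.

\section{Returning to the real field}\label{sec:real}

In this section we explain why Section \ref{sec:lower} does not produce a real counterexample, either by restriction of scalars or by another choice of the seed.

\subsection{Restriction of scalars}

Viewed as a real space, $\bC^n$ is split into $n$ planes. Theorem \ref{thm:lower} shows that the real problem has no linear bound if one must select whole planes. However, a real subspace adapted to this splitting may meet some planes in a line. The real determinantal measure does charge such subspaces, because its split dimension is the sum of two independent copies of the complex one \cite[Section 6.1]{KL}. Proposition \ref{prop:subst} gives no control on them.

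\subsection{A length--width inequality}

The complex construction works because one substitution multiplies the number of coordinates by $3$ and the ratio $\beta/\alpha$ by $4$. No real pointed subspace achieves such a gain. The statement below is a version, for all real subspaces, of the length--width inequality for networks \cite{Duffin,Lehman}.

We use Kakutani's theorem \cite{Kakutani}: a correspondence from a non-empty compact convex subset of $\bR^n$ to itself, with closed graph and non-empty convex values, has a fixed point.

\begin{theorem}[Real pointed subspaces]\label{thm:real}
If a pointed subspace of $\bR^n$ has type $(\alpha,\beta)$, then $\beta/\alpha\leq n$.
\end{theorem}

\begin{proof}
Consider the affine spaces
\[\mathcal U=\{u\in H:\eps(u)=1\},\qquad
\mathcal B=\{b\in\bR^n:\langle b,u\rangle=\eps(u)\text{ for all }u\in H\}.\]
Call an element of either space \emph{minimal} if no other element of this space has its support contained in the support of that element.

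1. Let $b\in\mathcal B$ and $u\in\mathcal U$ be minimal. We claim that $\beta/\alpha\leq|b|^2|u|^2$. No non-zero vector of $H^\perp$ is supported in the support of $b$. So these coordinates are linearly independent on $H$, and they extend to a base $I$. For $x\in H\setminus\{0\}$ we have $x_I\neq0$ and $|\eps(x)|\leq|b||x_I|$, so (A) gives $\alpha|b|^2\geq1$. Similarly, the vectors of $H$ which vanish wherever $u$ does form the line $\bR u$. This line is cut out in $H$ by $k-1$ coordinates, and (B) gives $\beta\leq|u|^2$.

2. For $\lambda\in(0,\infty)^n$, let $b^\lambda$ minimise $\sum_e\lambda_e^2b_e^2$ on $\mathcal B$, and let $R>0$ be the minimum. The vector $(\lambda_e^2b^\lambda_e)_e$ is orthogonal to $H^\perp$, so it lies in $H$, and $\eps$ takes the value $R$ on it. Hence $u^\lambda=(\lambda_e^2b_e^\lambda/R)_e$ belongs to $\mathcal U$. Let $s=s(\lambda)\in\{-1,0,1\}^n$ be the common sign vector of $b^\lambda$ and $u^\lambda$.

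Let $\mathcal B_s$ and $\mathcal U_s$ consist of the elements $x$ of $\mathcal B$ and $\mathcal U$ such that $x_e=s_e|x_e|$ for all $e$. For $b\in\mathcal B_s$ and $u\in\mathcal U_s$,
\begin{equation}\label{eq:signs}
\sum_e|b_e||u_e|=\langle b,u\rangle=1.
\end{equation}
Taking $u=u^\lambda$ or $b=b^\lambda$ shows that $\mathcal B_s$ and $\mathcal U_s$ are bounded, hence polytopes. Their vertices are minimal: if $x'\neq x$ lies in the same affine space and is supported in the support of $x$, then $x\pm t(x'-x)$ stays in the polytope for small $t$. Let $p_e(s)$ and $q_e(s)$ be the maxima of $|x_e|$ on $\mathcal B_s$ and on $\mathcal U_s$. By \eqref{eq:signs}, $p_e(s)q_e(s)\leq1$.

3. Finitely many sign vectors occur, so some $M\geq1$ bounds all the $p_e(s)$ and $q_e(s)$. For $\lambda\in[1/M,M]^n$, put
\[\Lambda(\lambda)=\big\{\xi\in[1/M,M]^n:\ p_e(s(\lambda))\leq\xi_e\text{ and }q_e(s(\lambda))\,\xi_e\leq1\text{ for all }e\big\}.\]
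This is a non-empty closed box. Suppose that $\lambda^j\to\lambda$. Since $b^\lambda$ is continuous in $\lambda$, for large $j$ the vector $s(\lambda^j)$ agrees with $s(\lambda)$ on the support of the latter. The polytopes of $s(\lambda)$ are then contained in those of $s(\lambda^j)$, so that $\Lambda(\lambda^j)\subseteq\Lambda(\lambda)$. Thus $\Lambda$ has a closed graph, and there is a point $\lambda\in\Lambda(\lambda)$.

4. Take this $\lambda$, and let $s=s(\lambda)$. On $\mathcal B_s$ we have $|b|^2\leq\sum_e\lambda_e|b_e|$. The right-hand side is linear on this polytope, so it attains its minimum at a vertex $b$. By the Cauchy--Schwarz inequality,
\[|b|^2\leq\sum_e\lambda_e|b^\lambda_e|\leq\sqrt{nR}.\]
In the same way, some vertex $u$ of $\mathcal U_s$ satisfies
\[|u|^2\leq\sum_e\frac{|u^\lambda_e|}{\lambda_e}=\frac1R\sum_e\lambda_e|b^\lambda_e|\leq\sqrt{n/R}.\]
The first step now gives $\beta/\alpha\leq n$.
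\end{proof}

The order of $\bR$ enters through \eqref{eq:signs}. Theorem \ref{thm:real} concerns one linear form at a time, and we have not deduced the real conjecture from it.

\section*{Concluding remarks}

The proof of Theorem \ref{thm:tree} uses two features of graphs. The cycle space is spanned by integer vectors, and one divergence satisfies Lemma \ref{lem:components} for all cuts at once. Totally unimodular matrices retain the first feature. Does the bound $n$ hold for them, with arbitrary weights? Does it hold for signed graphs, whose determinantal measures live on cycle-rooted spanning forests?

For a graph with an orthogonal connection of higher rank, one may select a linear subspace above each edge, as in the quantum spanning forests of \cite{KL}. Is there always such a selection whose condition number is at most the number of edges, whatever the rank?

The exponent of growth of $\max_k\kappa_\bC(n,k)$ lies between $\log_34$ and $2$, and it would be interesting to determine it. Finally, the proof of Proposition \ref{prop:main} only needs a local minimum of $\Phi$. Can a tree satisfying Theorem \ref{thm:tree} be found in polynomial time?

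\end{document}
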